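\documentclass{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\tS}{\widetilde{\mathcal S}}
\newcommand{\tX}{\widetilde X}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\g}{{\mathfrak g}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Picard groups of spectral covers]{Picard Groups of Spectral Covers and Bundles Beyond the Integrality Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
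We compute the Picard group of a very general spectral cover in a smooth Weierstrass Calabi-Yau threefold over a generalized del Pezzo surface. For the $SU(2)$ cover whose Picard number was bounded by Anderson between $2$ and $342$, the answer is $17$. We deduce the exact integrality condition on a very general cover. For $SU(2)$ it is the usual parity condition, corrected only by curves orthogonal to $\eta$. We then prove that, whether or not this condition holds, the covers carrying a stable $SU(N)$ bundle are dense for every even $N$. In particular, spectral bundles exist for all $897$ exotic $E_7$ models of Anderson and Taylor. The proof also gives density of the Noether-Lefschetz locus in every very ample linear system on a Calabi-Yau threefold.
\end{abstract}

\maketitle

\section{A parity puzzle in heterotic/F-theory duality}

The duality between F-theory and the heterotic string on an elliptic Calabi-Yau threefold $\pi:X\to B$ is most explicit for bundles given by spectral data \cite{FMW1}. For structure group $SU(N)$ these consist of a surface $\cS\in|N\sigma+\pi^*\eta|$, where $\sigma$ is the zero section, and a rank one sheaf $\cL$ on $\cS$. For even $N$, the standard choice of $\cL$ requires
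\begin{equation}\label{parity}
\eta\equiv c_1 \pmod 2,\qquad c_1=c_1(B).
\end{equation}
Among the $947$ fourfolds with generic $E_7$ symmetry enumerated in \cite{AT}, $897$ violate \eqref{parity}. This led Anderson \cite[Question 4.1]{And} to ask for the Picard number of a general spectral cover, and to suggest that extra divisor classes might remove the condition. For $B=\PP^2$, $N=2$ and $\eta=8H$ she proved $2\le\rho(\cS)\le342$. Here we answer the question and construct the missing bundles.

We work over $\C$. As in \cite{And}, $B$ is a generalized del Pezzo surface ($c_1$ is nef and big), and $X$ is a smooth Weierstrass model whose only rational section is $\sigma$. Thus $\Pic X=\Z\sigma\oplus\pi^*\Pic B$. The threefold is fixed and need not be general. We assume throughout that
\begin{itemize}
\item $N\ge2$, $|\eta|$ is base-point-free, and $\eta-Nc_1$ is effective;
\item $(N,\eta)\ne(2,2c_1)$ if $c_1^2=1$.
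\end{itemize}
The first line is the usual requirement for an irreducible cover. The second excludes one class, on bases that are not toric.

An irreducible curve $Z\subset B$ is \emph{null} if $\eta\cdot Z=0$. Let $n_0$ be the number of null curves and $\cN\subset\Pic B$ the group they generate. Both vanish if $\eta$ is ample. The \emph{matter curve} is $\cS\cap\sigma$, of class $\eta-Nc_1$. We say that an integral cover \emph{carries an $SU(N)$ bundle} if some torsion-free rank one sheaf on it has as Fourier-Mukai transform a vector bundle with $c_1=0$. Such a bundle is slope-stable for polarizations with small fiber \cite[Theorem 7.1]{FMW2}.

\begin{theorem}\label{A}
Suppose that the general $\cS\in|N\sigma+\pi^*\eta|$ is smooth. Then the very general one has
\[
\rho(\cS)=\rho(B)+(N-1)n_0+
\begin{cases}\eta\cdot(\eta-2c_1),&N=2,\\ m,&N\ge3,\end{cases}
\]
where $m$ is the number of non-null components of the matter curve.
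\end{theorem}

In fact we obtain generators and relations over $\Z$, also for a resolution of $\cS$ when the general cover is singular; see \eqref{pres}. These determine the integrality condition.

\begin{theorem}\label{B}
{\rm(i)} For $N=2$, the very general cover, smooth or not, carries an $SU(2)$ bundle if and only if $\eta+c_1\in2\Pic B+\cN$.

{\rm(ii)} If $N\ge3$ and the general cover is smooth, the very general cover carries an $SU(N)$ bundle if and only if $\binom N2c_1$ lies in the group generated by $N\Pic B$, $\cN$ and the components of the matter curve.
\end{theorem}

So for $N=2$ and ample $\eta$, condition \eqref{parity} cannot be relaxed on a very general cover. The puzzle is resolved by special covers.

\begin{theorem}\label{C}
For every even $N$ and every $\eta$ as above, the covers carrying a stable $SU(N)$ bundle are dense in $|N\sigma+\pi^*\eta|$ for the analytic topology.
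\end{theorem}

The $E_7$ models of \cite{AT} have toric base, base-point-free $\eta$ and effective $\eta-2c_1$ (see \cite[Table 1 and \S3]{And}), so Theorem \ref{C} applies to all of them. Its proof also yields a statement that does not involve an elliptic fibration.

\begin{theorem}\label{D}
Let $X$ be any smooth projective threefold with $K_X\cong\cO_X$ and $H^1(\cO_X)=0$. Let $\cS\subset X$ be a smooth very ample divisor and $\lambda\in H^2(\cS,\Z)$. There are members of $|\cS|$ arbitrarily close to $\cS$ on which $\lambda+v$ is algebraic for some integral vanishing class $v$, and which are reduced isolated points of the Hodge locus of $\lambda+v$.
\end{theorem}

For very ample covers, $\Pic\cS=\Pic X$ follows from Moishezon's theorem \cite{Moi}. This was extended to ample base-point-free systems in \cite{RS}, and there are versions with base locus in large enough degree \cite{BN,DF}. Our systems need not be nef, and for $N=2$ they are never birational. Several of the extra curves are known: vertical fibers appear in \cite{DOPW,CK}, and components of the matter curve and of split preimages in \cite{Cur}. What we add is that the list is complete. Spectral data on threefolds with further divisors are studied in \cite{AGK}.

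Density of Noether-Lefschetz loci on Calabi-Yau threefolds is due to Voisin \cite{V92,V06} for sufficiently high multiples of an ample class. Mason \cite{Mas} reproved it, again for high multiples, by the Ax-Schanuel method of \cite{KU,ES}. We use the same method, but the $E_7$ models have small $\eta$, so the degree hypothesis has to be removed. Lemma \ref{torelli} is the step that does this.

\section{Spectral data over a generalized del Pezzo surface}

\subsection{The linear system}
We use two standard facts about $B$. Every negative curve is a smooth rational $(-1)$- or $(-2)$-curve. Every nef class is effective, has no fixed curve, and has smooth general member (see \cite{Har}).

The system $|\eta|$ is birational. Indeed, put $D=\eta-2c_1$. The nef class $\eta+c_1=3c_1+D$ has square at least $9c_1^2+3c_1\cdot D$. This exceeds $9$, since $c_1\cdot D=0$ with $D\ne0$ would give $\eta\cdot D=D^2<0$. The same class has degree at least $3$ on any curve through a very general point, so Reider's theorem \cite{Rei} applies.

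Write $X$ as $y^2=x^3+fx+g$, with involution $\iota:y\mapsto-y$. An element of $A=H^0(X,N\sigma+\pi^*\eta)$ is
\[
s=a_0+a_2x+a_3y+a_4x^2+\cdots,\qquad a_i\in H^0(B,\eta-ic_1).
\]
For a suitable local equation $t$ of $\sigma$, the cover is given near $\sigma$ by
\begin{equation}\label{local}
a_2+a_0t^2=0\quad(N=2),\qquad a_N+a_{N-1}t+O(t^2)=0\quad(N\ge3).
\end{equation}
The base locus lies in $\sigma$. By Bertini's theorem, the general $\cS$ is integral and smooth away from $\sigma$. It contains finitely many fibers of $\pi$, which we call \emph{vertical fibers}. For $N=2$ these lie over the points $a_0=a_2=0$.

Fix an affine open set $U\subset B$ with $\Pic U=0$, which is embedded by $|\eta|$ and avoids the base loci of all $|\eta-ic_1|$, $2\le i\le N$. Put $Y=\pi^{-1}(U)\setminus\sigma$. Then
\[
\Pic Y=0,\qquad \cO(Y)^*=\cO(U)^*.
\]
The map $\phi$ defined by $A$ embeds $Y$ if $N\ge3$, and embeds $Y/\iota$ if $N=2$. The surface $W=\{y=0\}$ is a smooth triple cover of $B$. It is irreducible because there is no $2$-torsion section, and of general type because $K_W=3\pi^*c_1|_W$.

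Let $\tX\to X$ be an $\iota$-equivariant resolution of the base locus that is an isomorphism elsewhere. The general member $\tS$ of the moving part gives a resolution $\nu:\tS\to\cS$. Put $p=\pi\nu$ and $\cS^\circ=\cS\cap Y$. Let $T\subset\PP(A)$ be a dense Zariski open set over which these surfaces, with the configurations of curves considered below, form a topologically locally trivial family.

Kawamata-Viehweg vanishing gives $h^{1,0}(\tS)=0$. If $\Omega$ is the holomorphic $3$-form on $X$, the sections of $K_{\tX}(\tS)$ are the forms $u\Omega/s$ with $u\in A$. Taking residues gives
\begin{equation}\label{res}
T_sT=A/\C s\ \cong\ H^{2,0}(\tS)\ \cong\ H^0(\cS,\omega_\cS),\qquad u\mapsto\omega_u=\operatorname{Res}(u\Omega/s).
\end{equation}

\subsection{From spectral data to bundles}
Let $\Phi$ be the relative Fourier-Mukai equivalence, normalized so that $\Phi(\cL)|_\sigma=R\pi_*\cL$ (see \cite[Chapter 6]{BBH}). Then $c_1(\Phi(\cL))$ is the pullback of $c_1(R\pi_*\cL)$. For an invertible sheaf $\cL$ on $\cS$, Grothendieck-Riemann-Roch gives
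\begin{equation}\label{c1}
c_1(R\pi_*\cL)=\pi_*c_1(\cL)-N\eta+\tbinom N2c_1 .
\end{equation}
The inverse transform of a vector bundle is a two-term complex of vector bundles. Hence $\cL$ is Cohen-Macaulay if $\Phi(\cL)$ is locally free. Vertical fibers impose a further condition.

\begin{lemma}\label{free}
Let $s\in T$ and let $\cL$ be a rank one Cohen-Macaulay sheaf on $\cS$. Suppose that
\begin{equation}\label{star}
\cL\text{ is invertible along each vertical fiber }F,\text{ and }0<\deg\cL|_F<N.
\end{equation}
Then $\Phi(\cL)$ is a vector bundle. For $N=2$ the converse holds.
\end{lemma}

\begin{proof}
Choose a locally free resolution $E_1\to E_0$ of $\cL$ on $X$. A point of a fiber $F$ corresponds to a torsion-free rank one sheaf $P$ of degree $0$ on $F$. The derived fiber of $\Phi(\cL)$ there is the hypercohomology of $E_1\otimes P\to E_0\otimes P$, and we need it to lie in degree $0$. If $F\not\subset\cS$ this holds, since the map is injective with cokernel of finite length.

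Let $F\subset\cS$, and let $T_1,T_0$ be the kernel and cokernel of $E_1|_F\to E_0|_F$. Away from $\sigma$ the sheaf $\cL$ is invertible, and $F$ is smooth at $F\cap\sigma$. So $T_1$ and $T_0/\text{torsion}$ are line bundles, of degrees $d_1$ and $d_0$, say. If the torsion has length $l$, then $d_0+l-d_1=\cS\cdot F=N$. We need $H^0(T_1\otimes P)=H^1(T_0\otimes P)=0$ for all $P$, which is equivalent to $d_1<0<d_0$. This follows from \eqref{star}. For $N=2$ it forces $d_0=1$ and $l=0$, so that $\cL$ is cyclic, hence invertible, at $F\cap\sigma$.
\end{proof}

\begin{lemma}\label{modify}
If such a sheaf satisfies \eqref{star} and $c_1(R\pi_*\cL)\in N\Pic B+\cN$, then $\cS$ carries an $SU(N)$ bundle.
\end{lemma}

\begin{proof}
Let $Z$ be null. Then $a_0$ has no zero on $Z$, so no vertical fiber lies over $Z$. Moreover $\cS$ contains a section $Z'$ over $Z$. If $a_N|_Z=0$, take it in $\sigma$. Otherwise $c_1\cdot Z=0$, so $f$, $g$ and the $a_i$ are constant on $Z$, and we take a constant section.

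The kernel of a surjection from $\cL$ to a line bundle on $Z'$ is Cohen-Macaulay and satisfies \eqref{star}. Passing to it lowers $c_1(R\pi_*\cL)$ by $Z$. Twisting by $\pi^*\beta$ adds $N\beta$. A sequence of these operations makes the class zero.
\end{proof}

\section{Hodge classes in the family of covers}\label{hodge}

Let $\Lambda\subset H^2(\tS,\Q)$ be spanned by the image of $H^2(\tX,\Q)$, by the curves in $\tS\setminus\cS^\circ$ and, if $N=2$, by the $\iota$-invariant classes. These classes are all algebraic, since $h^{2,0}(\tX)=0$ and, for $N=2$, the quotient $\tS/\iota$ is rational. As $\Lambda$ contains an ample class,
\[
H^2(\tS,\Q)=\Lambda\oplus\V,\qquad \V=\Lambda^\perp .
\]
Here $\V$ is a polarized variation of Hodge structure on $T$ with $\V^{2,0}=H^{2,0}(\tS)\ne0$. Let $\Gamma$ be its monodromy group, and $G$ the identity component of the Zariski closure of $\Gamma$.

We use the global invariant cycle theorem, the theorem of the fixed part, and the semisimplicity of $\V$ and $G$, all from \cite[\S4]{Del}. This section applies equally in the setting of Theorem \ref{D}: take $Y=\tX=X$ and omit $\iota$.

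\subsection{Monodromy}
The first argument spreads a class over the fibered square of the family, a device used for another purpose in \cite{V13}.

\begin{lemma}\label{irred}
The $\Gamma$-module $\V_\C$ is irreducible. Hence $\Pic(\tS)\otimes\Q=\Lambda$ for very general $s$.
\end{lemma}

\begin{proof}
Use rational coefficients. Let $Q$ be the cokernel of $H^2(Y)\to H^2(\cS^\circ)$, or its anti-invariant part if $N=2$. The map $H^2(\tS)\to Q$ kills $\Lambda$. It is injective on $\V$: by strictness of weights, a class of $\V$ in the kernel agrees on $\cS^\circ$ with a class from $\tX$, and so lies in $\Lambda$.

Let $e\in\V\otimes\V\subset H^4(\tS\times\tS)$ be $\Gamma$-invariant. Put
\[
Y_2=\{(z,z')\in Y^2:\phi(z)\ne\phi(z')\},\qquad I=\{(z,z',s)\in Y_2\times\PP(A):s(z)=s(z')=0\}.
\]
By the invariant cycle theorem, $e$ comes from a smooth compactification of the fibered square of the family. It therefore defines a class in $W_4H^4(I|_T)$, and such a class extends to $I$ \cite[3.2.17]{Del}.

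Now $I$ is a projective bundle over $Y_2$, and its hyperplane class vanishes on the fiber $I_s$. Also $H^4(Y_2)=H^4(Y^2)$, because the complement has codimension $3$. So $e|_{I_s}$ comes from $H^4(Y^2)$. The complement of $I_s$ in $\cS^\circ\times\cS^\circ$ is the diagonal, together with the graph of $\iota$ if $N=2$. Thus on $\cS^\circ\times\cS^\circ$, the class $e$ is a combination of these cycles and a class from $Y^2$.

Project to $Q\otimes Q$. The class from $Y^2$ maps to zero. The two cycles have the same images as $\pm q$, where $q\in\V\otimes\V$ is dual to the intersection form. Hence $e\in\Q q$, so $\operatorname{End}_\Gamma\V=\Q$, and semisimplicity gives irreducibility. Finally, for very general $s$ the Hodge classes in $\V$ form a proper $\Gamma$-stable subspace, which must vanish.
\end{proof}

The next lemma is a variant of \cite[\S4.4]{Weil} that allows the discriminant to be reducible.

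\begin{lemma}\label{blocks}
There is an orthogonal decomposition $\V=\bigoplus\V_i$ into rational sub-Hodge structures, permuted transitively by $\Gamma$, such that $G=\prod SO(\V_i)$. Both $h_i=h^{2,0}(\V_i)$ and $h^{1,1}(\V_i)$ are positive.
\end{lemma}

\begin{proof}
We first find a reflection in $\Gamma$. Let $\Sigma=\phi(Y)$, or $\Sigma=\phi(W\cap Y)$ if $N=2$. As $\Sigma$ is not uniruled, its dual variety is a hypersurface, and a general tangent hyperplane has a single, nondegenerate, point of contact $z$ \cite{Katz}. By biduality this hyperplane is transverse to the strata of a fixed stratification of $\phi(\tX\setminus Y)$, and to $\phi(Y)$ if $N=2$. The corresponding surface in $\tX$ is thus smooth except for one node. For $N=2$ the quadratic part of its equation is $q(z_1,z_2)+cy^2$, with $q$ nondegenerate and $c\ne0$.

The local monodromy is the reflection $r_\delta$ in a vanishing cycle $\delta$. It preserves $\Lambda$ and $\V$, so $\delta$ lies in one of them. If $\epsilon$ is the smoothing parameter and $u(z)\ne0$, then $\int_\delta\omega_u$ is asymptotic to a nonzero multiple of $\sqrt\epsilon$. So $\delta$ is not of type $(1,1)$, and $\delta\in\V$. Furthermore $\Gamma$ is infinite. Otherwise the Hodge decomposition would be flat, so preserved by $r_\delta$, and $\delta$ would have type $(1,1)$.

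Thus $\g=\operatorname{Lie}G\subset\bigwedge^2\V$ is nonzero, where $(a\wedge b)v=(a\cdot v)b-(b\cdot v)a$. The orbit $\Gamma\delta$ spans $\V$, so $\g\delta\ne0$. Conjugation by $r_\delta$ splits $\g$ as
\[
\g=\{\xi\in\g:\xi\delta=0\}\oplus(\delta\wedge\g\delta).
\]
It follows that $E_\delta=\Q\delta\oplus\g\delta$ is $\g$-stable and, on taking brackets, that $\bigwedge^2E_\delta\subset\g$.

The form on $E_\delta$ is nondegenerate. Indeed, its radical lies in $\g\delta$. A $\g$-stable complement contains $\delta+n$ for some $n$ in the radical, so it contains $(\delta\wedge\g\delta)(\delta+n)=\g\delta$. Since $\g$ is semisimple, $\dim E_\delta\ge3$, and so $E_\delta$ is irreducible.

Let the $\V_i$ be the distinct $\Gamma$-translates of $E_\delta$. For $i\ne j$, the algebra $\bigwedge^2\V_i$ maps $\V_j$ into $\V_i\cap\V_j=0$. So the $\V_i$ are mutually orthogonal and $\g=\bigoplus\mathfrak{so}(\V_i)$. They are sub-Hodge structures, because they are the isotypic components of $G$ and the connected Mumford-Tate group normalizes $G$ \cite{Andre}. They all have the same Hodge numbers, so $h_i>0$. If $h^{1,1}(\V_i)=0$, Griffiths transversality would make $\V_i^{2,0}$ flat, hence $G$-stable, which is impossible.
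\end{proof}

\subsection{Variation of the periods}
Replace $T$ by a finite \'etale cover so that $\Gamma\subset G$. Call $s$ \emph{Hodge generic} if the Mumford-Tate groups of $\V$ and $H^3(X,\Q)\otimes\V$ at $s$ are the generic ones. This excludes a countable union of proper algebraic subvarieties \cite{CDK}. At such a point $G$ is a normal subgroup of both Mumford-Tate groups \cite{Andre}.

The following lemma implies that the period map is generically immersive. It is a Hodge-theoretic form of maximal variation, for which see \cite{Bea}. The comparison of Hodge levels in its proof is in the spirit of \cite{Sch}.

\begin{lemma}\label{torelli}
Let $C\subset T$ be a smooth locally closed algebraic curve through a Hodge generic point $s$, with tangent vector $u$ there. If $\V_i$ has finite monodromy on $C$, then $\omega_u$ has zero component in $\V_i$.
\end{lemma}

\begin{proof}
After an \'etale base change, $\V_i$ is constant on $C$. Compactify the family over $C$ to a smooth projective threefold $\mathcal X$, with morphisms $h:\mathcal X\to X$ and $q:\mathcal X\to\overline C$. By the invariant cycle theorem and semisimplicity of polarized Hodge structures, there is a morphism of Hodge structures $j:\V_i\to H^2(\mathcal X,\Q)$ splitting the restriction to the fiber over $s$. Consider the morphism of Hodge structures
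\[
\theta:H^3(X,\Q)\otimes\V_i\to H^1(\overline C,\Q)(-2),\qquad\theta(\alpha\otimes v)=q_*(h^*\alpha\cup jv).
\]
Its kernel is a sub-Hodge structure, so it is stable under $G$, which acts on the second factor only. The complexified kernel contains $\Omega\otimes\V_i^{2,0}$, which has type $(5,0)$. By Lemma \ref{blocks} it therefore contains all of $\Omega\otimes\V_{i,\C}$.

For $v\in\V_i^{0,2}$, represent $jv$ by $\overline\beta$, with $\beta$ a holomorphic $2$-form. Then $q_*(h^*\Omega\wedge\overline\beta)$ is a closed current of type $(1,0)$, that is, a holomorphic $1$-form. Its class is zero, so it vanishes. Its value on $u$ is $\pm\int_{\tS}\omega_u\wedge\overline\beta$. Thus $\omega_u$ is orthogonal to $\V_i^{0,2}$, as claimed.
\end{proof}

\subsection{Density}
We need the following case of the Ax-Schanuel theorem \cite[Theorem 1.1]{BT}. Let $T'$ be a smooth irreducible variety with a polarized integral variation of Hodge structure and connected algebraic monodromy group $G'$. Let $\check D$ be the $G'(\C)$-orbit of a Hodge flag, and $\Xi\subset\check D$ a closed subvariety of pure codimension $n$. If a branch of the period map sends an irreducible analytic germ of dimension greater than $\dim T'-n$ into $\Xi$, then that germ is not Zariski dense in $T'$.

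\begin{prop}\label{dense}
Let $\Delta\subset T$ be a ball and $\lambda$ a flat section of $H^2(\tS,\Z)$ over it. There are $s\in\Delta$ and an integral class $v\in\V$ such that $s$ is a reduced isolated point of the Hodge locus of $\lambda+v$.
\end{prop}

\begin{proof}
Let $\cF^1$ be the total space over $\Delta$ of the bundle with fibers $\V^{2,0}\oplus\V^{1,1}$. Flat transport gives a map $\Psi:\cF^1\to\V_\C$. By \eqref{res}, its source and target have the same dimension. We claim that $d\Psi$ is somewhere bijective.

Suppose not. Choose a point $(s,\gamma)$ where $d\Psi$ has maximal rank, with $s$ Hodge generic and with $\gamma_i^2\ne0$ for each component $\gamma_i$ of $\gamma$. This is possible since $h^{1,1}(\V_i)>0$. The fiber of $\Psi$ gives a smooth germ of positive dimension at $s$ along which $\gamma$ stays in $\cF^1$. Let $T'$ be the smooth locus of its Zariski closure, with connected algebraic monodromy group $G'$.

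A very general point of $T'$ is Hodge generic, so $G'$ is normal in $G$ by \cite{Andre}. Hence $G'=\prod G'_i$ with $G'_i$ connected and normal in $SO(\V_i)$. Applying Lemma \ref{torelli} to curves in $T'$ through such a point gives
\[
\dim T'\le n:=\sum_{G_i'\ne1}h_i .
\]

Let $\Xi\subset\check D$ be the locus where $\gamma$ is orthogonal to the $(2,0)$ subspace. We compute its codimension factor by factor. If $G_i'=SO(\V_i)$, the orbit is the Grassmannian of isotropic $h_i$-planes, and those lying in the nondegenerate hyperplane $\gamma_i^\perp$ have codimension $h_i$. The only other nontrivial possibility is that $\dim\V_i=4$, $h_i=1$ and $G'_{i,\C}$ is an $SL_2$ factor. The orbit is then a line on a quadric surface, and it meets $\gamma_i^\perp$ in one point. So $\Xi$ has pure codimension $n$. By Ax-Schanuel the germ is not Zariski dense in its own Zariski closure. This contradiction proves the claim.

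We finish with Green's argument \cite[Proposition 5.20]{Vbook}. Bijectivity of $d\Psi$ at $(s,\gamma)$ means bijectivity of the map $T_sT\to\V^{0,2}$ obtained by differentiating $\gamma^{1,1}$. This is a Zariski open condition on $\gamma^{1,1}$, so it holds for some real $(1,1)$-class $\gamma$. As $\Psi$ commutes with scaling, there is an open cone in $\V_{\mathbb R}$ each of whose points has a preimage at which $d\Psi$ is bijective. An open cone meets every coset of a lattice, so it contains $\lambda_\V+v$ for some integral $v$, where $\lambda_\V$ is the projection of $\lambda$ to $\V$. A real class in $\cF^1$ has type $(1,1)$, and $\lambda-\lambda_\V\in\Lambda$ has type $(1,1)$ everywhere. The proposition follows.
\end{proof}

With $Y=X$, this and the Lefschetz $(1,1)$ theorem prove Theorem \ref{D}.

\section{The Picard group of a very general cover}

In this section $s$ is very general. Put $U'=U$ if $N\ge3$ and $U'=U\setminus\{a_2=0\}$ if $N=2$. Let $\cS'$ be the part of $\cS^\circ$ lying over $U'$.

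\begin{prop}\label{open}
$\Pic\cS'=0$ and $\cO(\cS')^*=\cO(U')^*$.
\end{prop}

\begin{proof}
We use the Lefschetz theorem of \cite[II.1.2]{GM}. For a smooth connected variety with a quasi-finite map to projective space, it says that the inclusion of a general hyperplane section is bijective on $\pi_1$ in dimension $3$, and surjective on $\pi_1$ in dimension $2$. Compare the Kummer sequences
\[
0\to\cO^*/(\cO^*)^k\to H^1(\mu_k)\to\Pic[k]\to0
\]
for $Y$ and $\cS^\circ$. They show that $\Pic\cS^\circ$ is torsion-free. They also show that $\cO(\cS^\circ)^*=\cO(U)^*$, because units modulo constants form a finitely generated group. For $N\ge3$, Lemma \ref{irred} gives $\Pic(\cS^\circ)\otimes\Q=0$, and we are done.

For $N=2$, Lemma \ref{irred} shows that $\iota$ acts trivially on $\Pic\cS^\circ$. Let $D$ be a divisor on $\cS^\circ$ and write $D-\iota^*D=\dv h$. Then $w=h\,\iota^*h$ lies in $\cO(U)^*$. On the ramification curve $R=W\cap\cS^\circ$ we have $w=h^2$. Since $\pi_1(R)\to\pi_1(W\cap Y)$ is onto, $w$ is a square on $W\cap Y$. Since $W\to B$ has odd degree, $w$ is a square on $U$.

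After dividing $h$ by $\sqrt w$, Hilbert's Theorem 90 gives $h=k/\iota^*k$. So $D-\dv k$ is an invariant divisor. On the double cover $\cS'\to U'$, an invariant divisor is a pullback plus a multiple of $R=\dv y$, and is therefore principal. Thus $\Pic\cS'=0$.

Finally let $h$ be a unit on $\cS'$. Its divisor on $\cS^\circ$ consists of vertical fibers, so it is invariant. Hence $h/\iota^*h$ lies in $\cO(U)^*$ and has norm $1$. It equals $\pm1$, and restriction to $R$ shows that the sign is $+$. So $h\in\cO(U')^*$.
\end{proof}

Let $\cC$ be the set of irreducible curves in $\tS\setminus\cS'$. The localization sequence gives
\begin{equation}\label{pres}
\Pic\tS=\Z^{\cC}\big/\{\,p^*\dv h:\ h\in\cO(U')^*\}.
\end{equation}
If $\cS$ is smooth, the same holds with $\cS$ in place of $\tS$.

To make this explicit, let $Z$ be a component of $B\setminus U'$. The curve $\cS\cap\pi^{-1}(Z)\setminus\sigma$ is a general member of a base-point-free system, so it is generically reduced. Let $k_Z$ be its number of components. There are three types.
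\begin{itemize}
\item[(a)] $a_2|_Z\ne0$ and $Z$ is not null. Then $\phi(\pi^{-1}Z)$ is a surface, and $k_Z=1$ by Bertini's theorem.
\item[(b)] $a_2|_Z=0$. Then $a_i|_Z=0$ for all $i\ge2$: for $N\ge3$, $Z$ is a fixed curve of $|\eta-2c_1|$, while $|c_1|$ has none. The components are $k_Z=\eta\cdot Z$ vertical fibers. They lie over smooth points of $B\setminus U'$ at which $a_0|_Z$ has simple zeros.
\item[(c)] $a_2|_Z\ne0$ and $Z$ is null. Then $Z$ is a $(-2)$-curve and $\pi^{-1}(Z)$ is a product. The components are $k_Z=\max\{i:a_i|_Z\ne0\}$ constant sections.
\end{itemize}
Every null curve lies in $B\setminus U$, since $|\eta|$ embeds $U$.

\begin{proof}[Proof of Theorem \ref{A}]
If $B\setminus U'$ has $z$ components, then $\cO(U')^*/\C^*$ has rank $z-\rho(B)$. So \eqref{pres} gives
\begin{equation}\label{count}
\rho(\cS)=\rho(B)+\#\{\text{components of }a_N=0\}+\sum_Z(k_Z-1).
\end{equation}

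Let $N=2$. By \eqref{local}, the matter curve is smooth. Each of its components $Z$ contributes $1+(\eta\cdot Z-1)$, for a total of $\eta\cdot(\eta-2c_1)$. None of them is null, since a null component would be a negative curve with $Z^2=-2c_1\cdot Z$. So each null curve has type (c) and contributes $1$.

Let $N\ge3$. Then $\eta-2c_1$ is nef. Otherwise some $(-1)$-curve $E$ has $\eta\cdot E\le1$. In that case $a_{N-1}$ vanishes on $E$ and $a_N$ vanishes doubly on $E$, so $\cS$ is singular by \eqref{local}. Hence type (b) does not occur.

A null curve $Z$ with $a_N|_Z\ne0$ contributes $N-1$. If $a_N|_Z=0$, then $a_{N-1}|_Z\ne0$. For otherwise \eqref{local} would force the matter curve to be smooth along $Z$, giving $Z^2=(\eta-Nc_1)\cdot Z=0$. So in this case $Z$ contributes $1+(N-2)$, which is again $N-1$. The other components of the matter curve contribute $m$.
\end{proof}

\section{The integrality condition}

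\subsection{Very general covers}

\begin{proof}[Proof of Theorem \ref{B}]
For (ii), we have just seen that $|\eta-2c_1|$ has no fixed curve. So $a_0,a_2,a_3$ have no common zero and there is no vertical fiber. The sheaves with locally free transform are then exactly the line bundles. By \eqref{pres} and the list above, $\pi_*\Pic\cS$ is generated by $N\Pic B$, $\cN$ and the components of the matter curve. Now apply \eqref{c1}.

For (i), the sheaf $\cO_\cS(\sigma)$ satisfies \eqref{star}, and \eqref{c1} gives $c_1(R\pi_*\cO_\cS(\sigma))=-\eta-c_1$. So the condition is sufficient by Lemma \ref{modify}.

Conversely, suppose that $\Phi(\cL)$ is a bundle with $c_1=0$. By Lemma \ref{free}, $\cL(-\sigma)$ is invertible of degree $0$ along each vertical fiber. Each non-null component of the matter curve has a vertical fiber over it. Hence $\cL$ is invertible except over null curves and finitely many points. Let $D\in\Z^\cC$ represent the double dual of $\nu^*\cL(-\sigma)$. Formula \eqref{c1}, applied away from those curves and points, gives
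\[
p_*D\equiv\eta+c_1\pmod\cN .
\]
It remains to show that each non-null $Z$ has even coefficient in $p_*D$. For type (a) this is clear.

For type (b), choose a zero $b$ of $a_0$ on $Z$. The function field of $\cS$ is obtained from $\C(B)$ by adjoining a square root of
\[
a_2\,(ga_2^3-fa_0a_2^2-a_0^3).
\]
If $a_2$ has odd order along $Z$, the extension is ramified there. If the order is even, it is inert, because $a_0^3|_Z$ has odd order at $b$. In both cases exactly one curve of $\tS$ dominates $Z$.

So for some $c\in\Q$, the divisor $D-c\,p^*Z$ is supported on $p^{-1}(b)$ over a neighborhood of $b$. It has degree zero on every curve in $p^{-1}(b)$. By negative definiteness it vanishes there. The vertical fiber over $b$ has multiplicity one in $p^*Z$, so $c\in\Z$. The coefficient of $Z$ in $p_*D$ is $2c$, as required.
\end{proof}

\subsection{Special covers}
To prove Theorem \ref{C} we first construct a suitable topological class, and then make it algebraic by moving the cover.

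\begin{lemma}\label{tau}
There is a class $\tau\equiv\eta+c_1$ modulo $2\Pic B+\cN$ that has degree zero on each fixed curve of $|\eta-2c_1|$. The other components of a general member of this system have multiplicity one, and $\tau$ has even degree on them.
\end{lemma}

\begin{proof}
Successively contract $(-1)$-curves $E$ on which the current image of $\eta$ has degree $k\le1$, until none is left. Call the result $\psi:B\to B_0$. At each step, with primes denoting pullbacks from the contracted surface,
\[
\eta-2c_1=(\eta'-2c_1')+(2-k)E,\qquad\eta+c_1=(\eta'+c_1')-(k+1)E .
\]
If $k=0$, the total transform of $E$ on $B$ lies in $\cN$. So $\tau=\psi^*\psi_*(\eta+c_1)$ satisfies the congruence.

The class $D_0=\psi_*(\eta-2c_1)$ is effective and nonnegative on all negative curves, hence nef. The fixed curves of $|\eta-2c_1|$ are therefore exactly the curves contracted by $\psi$. The other components are strict transforms of components $Z_0$ of a smooth member of $|D_0|$. On such a curve $\tau$ has degree $Z_0^2+3c_1(B_0)\cdot Z_0$, which is even by adjunction.
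\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Start from a very general point of an arbitrary ball $\Delta\subset T$. We define a homomorphism $\ell:\Z^\cC\to\Z$ with
\begin{equation}\label{ell}
\ell(p^*Z)=\tfrac N2\,\tau\cdot Z
\end{equation}
for each component $Z$ of $B\setminus U'$.
\begin{itemize}
\item If $Z$ has type (a) or (c), choose one of the components listed there. It has multiplicity one in $p^*Z$. Give it the value $\frac N2\tau\cdot Z$.
\item If $N=2$ and $Z$ is a moving component of the matter curve, the curve dominating $Z$ has multiplicity two in $p^*Z$, by \eqref{local}. Give it the integer value $\frac12\tau\cdot Z$.
\item Give all other curves in $\cC$ the value zero.
\end{itemize}
The remaining $Z$ are fixed curves of $|\eta-2c_1|$, and for them both sides of \eqref{ell} vanish. Note that $\ell$ vanishes on the vertical fibers. It also vanishes on all curves in the preimage $K\subset\tS$ of the base locus.

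By \eqref{pres} and \eqref{ell}, $\ell$ descends to $\Pic\tS$. This group is saturated in $H^2(\tS,\Z)$, so by Poincar\'e duality $\ell$ is the pairing with some $\lambda\in H^2(\tS,\Z)$. The curves $Z$ generate $\Pic B$, so $p_*\lambda=\frac N2\tau$. Adding an element of $\V$ changes none of these pairings. By Proposition \ref{dense} we may thus move to another point of $\Delta$ and assume that $\lambda$ has type $(1,1)$.

We now descend $\lambda$ to the possibly singular surface $\cS$. It restricts to zero in $H^2(K,\Z)$, so it lifts to $H^2(\tS,K;\Z)=H^2(\cS,\nu(K);\Z)$. Hence $\lambda=\nu^*\lambda'$ with $\lambda'\in H^2(\cS,\Z)$. The map $H^2(\cO_\cS)\to H^2(\cO_{\tS})$ is injective, being Serre dual to the last isomorphism in \eqref{res}. So $\lambda'$ maps to zero in $H^2(\cO_\cS)$, and the exponential sequence gives a line bundle $M$ on $\cS$ with $c_1(M)=\lambda'$.

The line bundle $\cL=M\otimes\cO_\cS(\frac N2\sigma)$ has degree $N/2$ on each vertical fiber, so it satisfies \eqref{star}. By \eqref{c1} and Lemma \ref{tau},
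\[
c_1(R\pi_*\cL)\equiv\tfrac N2(\tau+\eta+c_1)\equiv0\pmod{N\Pic B+\cN}.
\]
Lemma \ref{modify} completes the proof.
\end{proof}

\section{A case study: $\eta=8H$ over $\PP^2$}

We return to the example of \cite{And}, for which $h^{1,1}(\cS)=342$ and $\chi(\cO_\cS)=51$. The octic $a_0$ and the conic $a_2$ meet in $16$ points, and there are no null curves. By \eqref{pres} and Theorem \ref{A}, the very general cover has
\[
\Pic\cS=\frac{\Z H\oplus\Z\sigma\oplus\Z F_1\oplus\dots\oplus\Z F_{16}}{\langle\,2H-2\sigma-\sum F_i\,\rangle},\qquad\rho(\cS)=17 .
\]
By specialization, every smooth cover in this class has $\rho\ge17$. All the generators push forward to even multiples of $H$, whereas \eqref{c1} requires $\pi_*c_1(\cL)=13H$. So the fifteen extra classes do not remove the obstruction.

The bundles of Theorem \ref{C} live on a dense countable union of proper subvarieties. We can exhibit one by making the cover split over a line, a mechanism used for $N=4,5$ in \cite{Cur}. With coordinates $[u:t:w]$ on $\PP^2$, take
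\[
\begin{aligned}
f&=uf',& g&=(t^6-w^6)(t^{12}-t^6w^6+2w^{12})+ug',\\
a_0&=-w^8+ub_0,& a_2&=t^2+ub_2,
\end{aligned}
\]
where $f',g',b_0,b_2$ are general forms of degrees $11,17,7,1$.

On the line $u=0$ the form $g$ has $18$ distinct roots. So the elliptic surface over the line is smooth, and $X$ is smooth along it. Elsewhere $X$ is smooth by Bertini's theorem. The cover meets this surface in the reduced curve $C+\iota C$, where $C$ is the section
\[
x=\frac{w^8}{t^2},\qquad y=\frac{w^{12}-t^6w^6+t^{12}}{t^3}.
\]
At the finitely many singular points of $C+\iota C$, the term $u(b_0+b_2x)$ makes $\cS$ smooth. Bertini's theorem gives smoothness away from $u=0$.

On $\cS$ we have $K_\cS=2\sigma+8H$ and
\[
H^2=H\cdot\sigma=2,\qquad\sigma^2=-6,\qquad C\cdot H=C\cdot\sigma=1,\qquad C^2=-12 .
\]
The curve $C$ misses the vertical fibers, since $a_0$ and $a_2$ have no common zero on the line. Therefore
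\[
\cL=\cO_\cS(\sigma+5H+C)
\]
satisfies \eqref{star} and has $\pi_*c_1(\cL)=13H$. Its transform $V$ is a stable $SU(2)$ bundle with $\eta=8H$.

Write $c_2(V)=8\sigma H+kF$, where $F$ is the fiber class. Riemann-Roch gives $\chi(\cS,\cL)=51-25=26$, while $\chi(V|_\sigma)=2-c_2(V)\cdot\sigma=26-k$. These are equal, so $k=0$. Since $c_2(TX)=36\sigma H+102F$ \cite{FMW1}, the class
\[
c_2(TX)-c_2(V)=28\,\sigma H+102\,F
\]
is effective, as anomaly cancellation by five-branes requires.

In summary, the failure of \eqref{parity} does not obstruct the existence of an $SU(2)$ spectral bundle. At most it confines the cover to a Noether-Lefschetz locus, and Theorem \ref{B} says exactly when this happens. The proof of Theorem \ref{C} does not control the fiber component of $c_2(V)$. Whether the anomaly can be cancelled in every one of the $897$ models, as it can in the example above, remains open.

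\begin{thebibliography}{99}

\bibitem{And} L. B. Anderson, \emph{Spectral covers, integrality conditions, and heterotic/F-theory duality}, arXiv:1603.09198.

\bibitem{AGK} L. B. Anderson, X. Gao and M. Karkheiran, \emph{Extending the geometry of heterotic spectral cover constructions}, arXiv:1912.00971.

\bibitem{AT} L. B. Anderson and W. Taylor, \emph{Geometric constraints in dual F-theory and heterotic string compactifications}, JHEP 08 (2014), 025.

\bibitem{Andre} Y. Andr\'e, \emph{Mumford-Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compositio Math. 82 (1992).

\bibitem{BT} B. Bakker and J. Tsimerman, \emph{The Ax-Schanuel conjecture for variations of Hodge structures}, Invent. Math. 217 (2019), arXiv:1712.05088.

\bibitem{BBH} C. Bartocci, U. Bruzzo and D. Hern\'andez Ruip\'erez, \emph{Fourier-Mukai and Nahm Transforms in Geometry and Mathematical Physics}, Birkh\"auser, 2009.

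\bibitem{Bea} A. Beauville, \emph{Maximal variation of linear systems}, arXiv:2511.22329.

\bibitem{BN} J. Brevik and S. Nollet, \emph{Noether-Lefschetz theorem with base locus}, arXiv:0806.1243.

\bibitem{CDK} E. Cattani, P. Deligne and A. Kaplan, \emph{On the locus of Hodge classes}, J. Amer. Math. Soc. 8 (1995).

\bibitem{CK} W. Cui and M. Karkheiran, \emph{Heterotic complex structure moduli stabilization for elliptically fibered Calabi-Yau manifolds}, arXiv:2011.14304.

\bibitem{Cur} G. Curio, \emph{Moduli restriction and chiral matter in heterotic string compactifications}, arXiv:1110.6315.

\bibitem{Del} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971).

\bibitem{Weil} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980).

\bibitem{DF} V. Di Gennaro and D. Franco, \emph{Noether-Lefschetz theory with base locus}, arXiv:1205.4528.

\bibitem{DOPW} R. Donagi, B. Ovrut, T. Pantev and D. Waldram, \emph{Standard models from heterotic M-theory}, arXiv:hep-th/9912208.

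\bibitem{ES} S. Eterovi\'c and T. Scanlon, \emph{Likely intersections}, preprint, 2022.

\bibitem{FMW1} R. Friedman, J. Morgan and E. Witten, \emph{Vector bundles and F theory}, Comm. Math. Phys. 187 (1997).

\bibitem{FMW2} R. Friedman, J. Morgan and E. Witten, \emph{Vector bundles over elliptic fibrations}, J. Algebraic Geom. 8 (1999).

\bibitem{GM} M. Goresky and R. MacPherson, \emph{Stratified Morse Theory}, Springer, 1988.

\bibitem{Har} B. Harbourne, \emph{Anticanonical rational surfaces}, Trans. Amer. Math. Soc. 349 (1997).

\bibitem{Katz} N. Katz, \emph{Pinceaux de Lefschetz: th\'eor\`eme d'existence}, SGA 7 II, Expos\'e XVII.

\bibitem{KU} N. Khelifa and D. Urbanik, \emph{Existence and density of typical Hodge loci}, arXiv:2303.16179.

\bibitem{Mas} E. Mason, \emph{Density of Noether-Lefschetz loci for surfaces in Fano and Calabi-Yau threefolds}, arXiv:2410.16974.

\bibitem{Moi} B. Moishezon, \emph{Algebraic homology classes on algebraic varieties}, Izv. Akad. Nauk SSSR Ser. Mat. 31 (1967).

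\bibitem{RS} G. V. Ravindra and V. Srinivas, \emph{The Noether-Lefschetz theorem for the divisor class group}, J. Algebra 322 (2009).

\bibitem{Rei} I. Reider, \emph{Vector bundles of rank 2 and linear systems on algebraic surfaces}, Ann. of Math. 127 (1988).

\bibitem{Sch} C. Schoen, \emph{Varieties dominated by product varieties}, Internat. J. Math. 7 (1996).

\bibitem{V92} C. Voisin, \emph{Densit\'e du lieu de Noether-Lefschetz pour les sections hyperplanes des vari\'et\'es de Calabi-Yau de dimension 3}, Internat. J. Math. 3 (1992).

\bibitem{Vbook} C. Voisin, \emph{Hodge Theory and Complex Algebraic Geometry II}, Cambridge University Press, 2003.

\bibitem{V06} C. Voisin, \emph{On integral Hodge classes on uniruled or Calabi-Yau threefolds}, Adv. Stud. Pure Math. 45 (2006).

\bibitem{V13} C. Voisin, \emph{The generalized Hodge and Bloch conjectures are equivalent for general complete intersections}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).

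\end{thebibliography}

\end{document}
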